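\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\TV}{{\rm TV}}

\title{Nonlinear dynamics for perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mass action kinetics can sample from a maximum entropy distribution without knowing its parameters: a population of configurations exchanges parts, and the exchanges conserve the marginals. The known bounds on its rate of convergence need weak interactions, a low density, or an underlying graph that is a tree.

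We prove polynomial convergence for perfect matchings in general graphs. A collision applies a bounded number of random crossovers and mutations to a bounded number of matchings, and is accepted if it conserves every edge. No weights appear in this rule. From any distribution on the perfect matchings of $K_n$ with edge marginals at least $\eta$, the system comes within $\e$ of the maximum entropy distribution with those marginals in ${\rm poly}(n,1/\eta,1/\e)$ steps. Pairwise collisions cannot achieve this. The result also holds for a population of polynomial size. This gives a genetic algorithm that samples, in polynomial time, from the maximum entropy distribution at any point of the perfect matching polytope of any graph.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a {\it mass action system\/} \cite{HJ}, a distribution over a finite set of types evolves through collisions between independent samples of itself. Rabinovich, Sinclair and Wigderson \cite{RSW} proposed such systems as a model of genetic algorithms and as a nonlinear counterpart of Markov chain Monte Carlo. Their main example was a system on matchings, for which they proved polynomial convergence when the graph is a tree. Caputo and Sinclair \cite{CS} revived this program by proving rapid convergence for the Ising model with weak interactions. They noted an algorithmic attraction of the method. The collisions conserve the marginals, so the system finds the maximum entropy distribution with those marginals without being told its parameters. They also asked whether a population of polynomial size is enough to realize this.

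The quantitative results that followed also concern high temperatures or low densities, where Glauber dynamics mixes rapidly (see Section~\ref{subsec:related}). This leaves open whether mass action kinetics can solve a sampling problem for which no simple Markov chain is known to work. We show that it can.

The problem is that of perfect matchings in general graphs. Singh and Vishnoi \cite{SV14} proved that computing their maximum entropy distributions is equivalent to counting them approximately. The best known Markov chain for the bipartite case \cite{JSV} fails in general graphs \cite{SVW}, and a polynomial time algorithm was found only this year \cite{OAI}.

Let $n\ge4$ be even and let $\Omega$ be the set of perfect matchings of the complete graph $K_n$ on $[n]$. For a distribution $p$ on $\Omega$, let $x(p)$ be the vector of {\it marginals\/} $x_e(p)=p(e\in M)$. These vectors form the perfect matching polytope $\cP$. For $x\in\cP$, let $\mu^x$ be the distribution of maximum entropy with marginals $x$.

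We use two {\it elementary operations\/} on a tuple $(M_1,\dots,M_r)$ of perfect matchings.
\begin{itemize}
\item {\it Crossover\/} at $(i,j,v)$. If the vertex $v$ lies on a cycle of $M_i\triangle M_j$, exchange the edges of $M_i$ and $M_j$ along that cycle.
\item {\it Mutation\/} at $(i,u,v)$. Transpose the vertices $u$ and $v$ in $M_i$, so that they trade partners.
\end{itemize}
Fix $r=22$. A {\it collision\/} of $r$ matchings applies $33$ operations in turn, each drawn uniformly from the list of all crossovers, all mutations and the identity. The result is accepted if every edge occurs in the new tuple as many times as in the old one. Otherwise the tuple is left unchanged. The constants $22$ and $33$ are simply what the proof uses.

The dynamics is defined by letting $p_{t+1}$ be the law of the first matching after a collision of $r$ independent samples from $p_t$. It conserves the marginals. Our main result bounds its relative entropy $H(\cdot\,|\,\cdot)$ with respect to equilibrium.

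\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $p_0$ be any distribution on $\Omega$ whose marginals $x$ satisfy $x_e\ge\eta>0$ for every edge $e$ of $K_n$. Then for all $t\ge1$,
\[
H(p_t\,|\,\mu^x)\le (n/\eta)^C\,t^{-1/10}.
\]
\end{theorem}

There is no assumption on the strength of the correlations. In particular, $x$ may be arbitrarily close to the odd-set facets of $\cP$, or on them, so the edge weights of $\mu^x$ need not be bounded.

Collisions of more than two matchings are necessary. If $n-1$ is prime, $K_n$ has a partition into $n-1$ perfect matchings any two of which form a Hamiltonian cycle \cite{Kotzig}. A pairwise collision that conserves edges can only permute two of these. The uniform distribution on the partition is therefore stationary for every such rule, although its marginals are those of the uniform distribution on $\Omega$.

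Theorem~\ref{thm:main} describes an infinite population. In the {\it finite population process\/} we keep $N\ge r$ matchings, and at each step we apply a collision to $r$ of them chosen uniformly at random.

\begin{theorem}\label{thm:pop}
Start the finite population process from any $N$ matchings whose average incidence vector $x$ satisfies $x_e\ge\eta>0$ for all $e$. After any number $t\ge N^2$ of steps, the joint law $\nu$ of $k$ distinct members chosen uniformly at random satisfies
\[
H\bigl(\nu\,|\,(\mu^x)^{\otimes k}\bigr)\le k\,(n/\eta)^C N^{-1/20},
\]
where $C$ is an absolute constant.
\end{theorem}

The lower bound on the marginals can always be arranged by adding a few foreign matchings to the population.

\begin{theorem}\label{thm:alg}
Let $G$ be any graph on $[n]$, let $x$ be a rational point of its perfect matching polytope, and let $\e>0$. In time polynomial in $1/\e$ and the input size, one can construct a population and run the finite population process so that a random member has a law within total variation distance $\e$ of $\mu^x$.
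\end{theorem}

By \cite{OAI,SV14,SV19}, the sampling problem in Theorem~\ref{thm:alg} is already known to be solvable in polynomial time, and our exponents are very large. What is new is that a fixed, symmetric collision rule solves it from an arbitrary starting population, with no weights, no annealing and no estimation.

\subsection{Techniques}\label{subsec:techniques}
Entropy increases along the dynamics and is bounded. So within polynomial time we meet a distribution $p$ that collisions hardly change. The work lies in a stability theorem: every such $p$ is close to a Gibbs distribution $\mu_\la(M)\propto\prod_{e\in M}\la_e$. This excludes metastable states, including those of exponentially small equilibrium probability.

The first difficulty is to find $\la$. Its entries may differ by exponential factors, while approximate stationarity says nothing about events of exponentially small probability. We can only measure the ratio of the weights of two adjacent edges, and only up to a small additive error. We show that these measurements approximately satisfy Kolmogorov's cycle criterion and a triangle inequality. We then assemble them along a binary hierarchy of sets of vertices, which play the role of Edmonds' blossoms.

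The second difficulty is that $p$ could be the restriction of $\mu_\la$ to a tiny set. A sample of $p$ and a sample of $\mu_\la$ would then differ along long cycles that never occur between two samples of $p$. We cut such a cycle into segments according to the hierarchy. Because colliding matchings are independent, the effect of switching a segment does not depend on the rest of the matching. We can therefore test each segment in a context that is convenient for it, and the errors add over the levels of the hierarchy instead of multiplying.

For the finite population we do not prove propagation of chaos along the trajectory. We condition on most of the population at one suitable time and apply the stability theorem to the conditional law of one member.

\subsection{Related work}\label{subsec:related}
Rates of convergence for recombination without interaction were obtained in \cite{RRS,CS18}. For the Ising model, the result of \cite{CS} was strengthened by Caputo and Morellini \cite{CM}, who proved entropy decay for nonnegative definite interactions of norm below $1/2$. Abbaszadeh Minab, Caputo, Chen, Morellini and Sinclair \cite{ACCMS} treat independent sets in graphs of maximum degree $\Delta$. They handle prescribed marginals below $1/(3(\Delta+1))$ and a prescribed density below the critical one, and they derive algorithms from the associated particle systems. The recent proof of global convergence for detailed balanced systems \cite{OAIp,Lv} is qualitative. Simulating a general quadratic system is {\sc Pspace}-complete \cite{ARV}, so statements like Theorem~\ref{thm:pop} are not automatic.

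The closest work on perfect matchings is OpenAI's approximation scheme \cite{OAI}, simplified by Liu and Meng \cite{LM}. Section~\ref{sec:global} borrows a strategy from \cite{OAI}: complete the graph, organize the weights along a tree, and use exchanges between two matchings to control a long cycle piece by piece. There the weights are explicit and the inequality is linear. Here the weights must be extracted from an unknown distribution that may be nearly singular with respect to equilibrium. We use no result of \cite{OAI}.

Giving a small mass to non-edges goes back to \cite{JSV}. The switching argument behind our triangle inequality is of the kind used by Kahn and Kayll \cite{KK}. Conservative moves that involve several permutations appear in \cite{DE}. The conditioning step in Section~\ref{sec:proofs} is the correlation rounding argument of \cite{RT}.

\subsection{Organization of the paper}
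Section~\ref{sec:prelim} sets up notation and states the stability theorem. Section~\ref{sec:weights} constructs the weights, and Section~\ref{sec:global} completes the proof of stability. Section~\ref{sec:proofs} deduces Theorems~\ref{thm:main}--\ref{thm:alg}. Section~\ref{sec:open} contains an application to planar Ising models and some open questions.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le(n/\eta)^CB$ for an absolute constant $C$. We single out one vertex $o$ and put $V=[n]\setminus\{o\}$. An edge is {\it in\/} a set $U$ if both its endpoints are. A function on $\Omega$, such as $p$, is extended to tuples by taking products.

\subsection{Entropy}
Let $\cS$ denote Shannon entropy. Note that $\cS(p)\le\log|\Omega|\le n\log n$. For positive weights $\la$, put $\la(A)=\prod_{e\in A}\la_e$, $Z=\sum_{M\in\Omega}\la(M)$ and $\mu_\la(M)=\la(M)/Z$.

Every distribution with marginals $x$ is supported on the vertices of the smallest face of $\cP$ containing $x$, and on those vertices $\mu^x$ has this product form. Hence
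\begin{equation}\label{eq:pyth}
H(p\,|\,\mu^x)=\cS(\mu^x)-\cS(p)\qquad\text{if }x(p)=x.
\end{equation}
Also, the inequality $H(\mu^x|\mu_\la)\ge0$ can be written as
\begin{equation}\label{eq:gibbs}
\cS(\mu^x)\le\cS(\mu_\la)+\sum_e\bigl(x_e(\mu_\la)-x_e\bigr)\log\la_e .
\end{equation}

\subsection{The defect}
Let $Q$ be the transition matrix of a collision. Each elementary operation is an involution, and a sequence of operations is as likely as its reversal, so $Q$ is symmetric. It also commutes with permutations of the $r$ coordinates.

We let $Q$ act on $\Omega^N$, $N\ge r$, through $r$ specified coordinates. Write $\om\sim\om'$ if $Q(\om,\om')>0$. The {\it defect\/} of a distribution $\nu$ on $\Omega^N$ is the sum over ordered pairs
\[
R(\nu)=\sum_{\om\sim\om'}|\nu(\om)-\nu(\om')|.
\]

\begin{lemma}\label{lem:defect}
For an absolute constant $C$,
\[
R(\nu)^2\le n^C\bigl(\cS(\nu Q)-\cS(\nu)\bigr),\qquad |R(\nu)-R(\nu')|\le n^C\|\nu-\nu'\|_1 .
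\]
\end{lemma}
\begin{proof}
All nonzero entries of $Q$, which include the diagonal ones, are at least $q=(rn)^{-66}$. So each tuple has at most $1/q$ neighbors, which gives the second bound.

Since $Q$ is symmetric, $\nu(\om)Q(\om,\om')$ and $(\nu Q)(\om')Q(\om,\om')$ are both probability measures on pairs. Their relative entropy is $g=\cS(\nu Q)-\cS(\nu)$. Pinsker's inequality gives
\[
\sum_{\om\sim\om'}|\nu(\om)-(\nu Q)(\om')|\le\sqrt{2g}/q .
\]
The sum includes the terms with $\om=\om'$. By the triangle inequality, $R(\nu)\le(q^{-1}+q^{-2})\sqrt{2g}$.
\end{proof}

The main technical result of the paper is the following.

\begin{theorem}[Stability]\label{thm:stab}
Suppose that all marginals of $p$ are at least $\eta$ and that $R(p^{\otimes r})\le\delta$, where $0<\delta\le1$. Then there are weights $1\le\la_e\le4n\eta^{-3}\delta^{-n}$ such that
\[
\|p-\mu_\la\|_\TV\lesssim\delta^{1/4}.
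\]
\end{theorem}

\subsection{Segments}
Let $\om=(X,Y)$ be a pair of perfect matchings. A path $P=(b,\dots,c)$, possibly a single vertex, is a {\it segment\/} of $\om$ if there are vertices $a,d\notin P$ such that the edges of the walk $a,b,\dots,c,d$ belong alternately to $X$ and $Y$. We call $ab$ and $cd$ its {\it outer edges}. They belong to the same matching if $|P|$ is even and to different ones if $|P|$ is odd. Here $|P|$ is the number of vertices.

Take the edges of $X$ that are disjoint from $P$ and the edges of $Y$ that are in $P$. They cover all vertices but two. Adding the {\it repair edge\/} between those two gives a perfect matching $X^P$. The repair edge has one endpoint on each outer edge. This is the endpoint outside $P$ if the outer edge belongs to $X$, and the endpoint in $P$ if it belongs to $Y$.

Define $Y^P$ symmetrically and put $\om^P=(X^P,Y^P)$. The repair edge of $Y^P$ joins the other two endpoints of the outer edges. Thus $\om^P$ has the same multiset of edges as $\om$, except that the two outer edges are replaced by the two repair edges. If $|P|=1$ then $\om^P=\om$.

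\begin{lemma}\label{lem:three}
The pair $\om^P$ is obtained from $\om$ by at most three elementary operations.
\end{lemma}
\begin{proof}
Let $|P|\ge3$ be odd, with $ab\in X$ and $cd\in Y$. Transpose $a$ and $d$ in $Y$, cross over along the cycle $a,b,\dots,c$, and transpose $a$ and $d$ again in the second matching. The transpositions are omitted if $a=d$.

Let $|P|$ be even, with $ab,cd\in X$. Transpose $a$ and $c$ in $X$, which produces the edges $bc$ and $ad$. If $|P|\ge4$, then cross over along the cycle $P+bc$.
\end{proof}

\subsection{Moves}
A {\it move\/} is an injective map $m$ from a set $\cD_m\subseteq\Omega^k$ into $\Omega^k$, where $k\in\{1,2\}$, with two properties. Each $\om$ is taken to $m\om$ by at most three elementary operations, and the resulting change in the edge counts does not depend on $\om$. The inverse $\bar m$ is also a move. Given $p$, let $\pi(m)=p^{\otimes k}(\cD_m)$.

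\begin{lemma}\label{lem:moves}
Let $m_0,\dots,m_j$, with $j\le10$, be moves whose changes sum to zero on every edge in $V$. Then
\[
\sum_{\om\in\cD_{m_0}}\Bigl|p(\om)\prod_{i\ge1}\pi(m_i)-p(m_0\om)\prod_{i\ge1}\pi(\bar m_i)\Bigr|\le R(p^{\otimes r}).
\]
In particular, $\bigl|\prod_{i\ge0}\pi(m_i)-\prod_{i\ge0}\pi(\bar m_i)\bigr|\le R(p^{\otimes r})$.
\end{lemma}
\begin{proof}
Every move preserves the degree of each vertex, so the changes also cancel on the edges at $o$. Apply the moves to disjoint groups of the $22$ coordinates. This takes at most $33$ operations and conserves all edges, so each tuple in the joint domain is a neighbor of its image. Keep only these terms in $R(p^{\otimes r})$, and move the sum over the coordinates not used by $m_0$ inside the absolute value.
\end{proof}

\section{Recovering the weights}\label{sec:weights}

In this section and the next, $p$ and $\delta$ are as in Theorem~\ref{thm:stab}, and $x=x(p)$. We may assume that $\delta\le(\eta/n)^{C_0}$ for a large absolute constant $C_0$, since otherwise the theorem holds with $\la\equiv1$.

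A {\it hierarchy\/} is a binary tree of subsets of $[n]$, called {\it clusters}. The root is $[n]$, the leaves are the singletons, and every other cluster is partitioned by its two children. The children of the root will always be $V$ and $\{o\}$. Let $U(e)$ be the smallest cluster containing the edge $e$, and put $K=4n/\eta^3$.

\begin{proposition}\label{prop:weights}
There are a hierarchy, numbers $L_U\in[1,\delta^{-n}]$ for its non-singleton clusters, and weights $\la$ with the following properties.
\begin{enumerate}
\item[(a)] $L_{U'}\ge L_U$ whenever $U'\subseteq U$, and $L_{U(e)}\le\la_e\le KL_{U(e)}$ for every edge $e$.
\item[(b)] Put $\mu=\mu_\la$ and $f=p/\mu$. Let $m$ be a move that removes $e_1,e_2$ and adds $e_1',e_2'$. Suppose that for each $i$ the edges $e_i\ne e_i'$ share a vertex, and that both or neither contain $o$. Then
\[
\sum_{\om\in\cD_m}\mu(\om)\prod_{i=1,2}\min\Bigl\{1,\frac{\la_{e_i'}}{\la_{e_i}}\Bigr\}\,|f(\om)-f(m\om)|\lesssim\delta .
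\]
\end{enumerate}
\end{proposition}

The rest of the section proves this proposition.

\subsection{Slides}
For distinct $u,v,w\in V$ we define two moves, which we call {\it slides from $uw$ to $uv$}. Both replace the edges $uw,ov$ by $uv,ow$.
\begin{itemize}
\item The move $m^1_{u;w,v}$ acts on a single matching that contains $uw$ and $ov$.
\item The move $m^2_{u;w,v}$ acts on a pair $\om=(X,Y)$ that has a segment $P$ from $v$ to $w$ with outer edges $ov\in Y$ and $uw\in X$. It sends $\om$ to $\om^P$.
\end{itemize}
The inverse of $m^i_{u;w,v}$ is $m^i_{u;v,w}$. We claim that
\begin{equation}\label{eq:tri}
x_{uw}x_{ov}\le\pi(m^1_{u;w,v})+\pi(m^2_{u;w,v})+\pi(m^2_{w;u,v})+\delta .
\end{equation}
Indeed, the left side is the probability that $uw\in X$ and $ov\in Y$, for independent samples $X,Y$ of $p$. If these two edges lie on one cycle of $X\triangle Y$, walk along it from $v$, away from $o$, until $u$ or $w$ is met. This shows that the pair is in the domain of $m^2_{u;w,v}$ or of $m^2_{w;u,v}$. Otherwise, after the crossover at $o$ the first matching contains both edges. By Lemma~\ref{lem:moves} with $j=0$, this case has probability at most $\pi(m^1_{u;w,v})+\delta$.

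Call a slide $m$ {\it strong\/} if $\pi(m)\ge\eta^2/4$. By \eqref{eq:tri},
\begin{equation}\label{eq:strong}
\text{each side of a triangle in $V$ has a strong slide to another side.}
\end{equation}
It follows that, of any two sides, one reaches the other by at most two strong slides within the triangle. For if neither slides strongly to the other, then both slide strongly to the third side, which slides strongly to one of them.

\subsection{Weights at one scale}
The next lemma constructs, up to a constant factor and a small additive error, the reciprocals of the weights in a given set.

\begin{lemma}\label{lem:scale}
For every $U\subseteq V$ with $|U|\ge2$ there is a function $g_U\ge0$ on the edges in $U$, with maximum $1$, such that
\begin{equation}\label{eq:rev}
|g_U(e)\pi(m)-g_U(e')\pi(\bar m)|\lesssim\delta
\end{equation}
for every slide $m$ from $e$ to $e'$ in $U$. If $U'\subseteq U$ and $|U'|\ge2$, there is $t\in[\delta,1]$ such that
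\begin{equation}\label{eq:nest}
|g_U(e)-t\,g_{U'}(e)|\lesssim\delta\qquad\text{for all $e$ in $U'$}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $b\in U$. Form a digraph on the edges $bu$, $u\in U\setminus\{b\}$, with an arc whenever one reaches another by at most two strong slides in $U$. Any two of these edges are joined by an arc in at least one direction. In such a digraph, a node $e_U$ of maximum in-degree can be reached from every node by at most two arcs. By \eqref{eq:strong}, any edge $uv$ in $U\setminus\{b\}$ slides strongly to $bu$ or $bv$.

So for every edge $e$ in $U$ we can fix a walk $m_1,\dots,m_k$ of $k\le5$ strong slides in $U$ from $e$ to $e_U$, taking the empty walk for $e=e_U$. Put
\[
\tilde g_U(e)=\prod_{i\le k}\pi(\bar m_i)/\pi(m_i).
\]
Given a slide $m$ from $e$ to $e'$, consider the closed walk that goes from $e_U$ to $e$ along the reversed walk of $e$, then uses $m$, and then follows the walk of $e'$. It has at most $11$ slides, and their changes cancel. Apply Lemma~\ref{lem:moves} and divide by the probabilities of the at most ten strong slides. This gives \eqref{eq:rev} for $\tilde g_U$. Now let $g_U=\tilde g_U/\max\tilde g_U$, noting that the maximum is at least $\tilde g_U(e_U)=1$.

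For \eqref{eq:nest}, apply \eqref{eq:rev} along the walk from $e$ to $e_{U'}$ that was fixed for $U'$. This gives $|g_U(e)-g_U(e_{U'})\tilde g_{U'}(e)|\lesssim\delta$, which is \eqref{eq:nest} for some $t\ge0$. Taking $e$ with $g_{U'}(e)=1$ shows that $t-1\lesssim\delta$. We may therefore move $t$ to the nearest point of $[\delta,1]$.
\end{proof}

\begin{lemma}\label{lem:split}
Every $U\subseteq V$ with $|U|\ge2$ has a partition into two nonempty sets such that $g_U(e)\ge1/K$ for every edge $e$ between them.
\end{lemma}
\begin{proof}
Choose $w\in U$ to be an endpoint of an edge on which $g_U=1$. Define $F(w)=0$ and
\[
F(u)=g_U(uw)\,x_{uw}/x_{ou}\qquad(u\in U\setminus\{w\}).
\]
Then $\max F\ge\eta$. For distinct $u,v\in U\setminus\{w\}$, multiply \eqref{eq:tri} by $g_U(uw)$ and apply \eqref{eq:rev} to the three slides. Since $\pi(m^2_{w;v,u})\le x_{vw}x_{ou}$, we get
\[
g_U(uw)\,x_{uw}x_{ov}\le 2g_U(uv)+g_U(vw)\,x_{vw}x_{ou}+\delta',\qquad\delta'\lesssim\delta .
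\]
Dividing by $x_{ou}x_{ov}$ gives
\begin{equation}\label{eq:lip}
F(u)-F(v)\le\bigl(2g_U(uv)+\delta'\bigr)/\eta^2 .
\end{equation}
This also holds for $v=w$, directly from the definition of $F$. The sorted values of $F$ contain a gap of length at least $\eta/n$. Split $U$ at that gap. For an edge $uv$ across it, \eqref{eq:lip} gives $g_U(uv)\ge\eta^3/(4n)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:weights}}
Split $V$ recursively by Lemma~\ref{lem:split}. Put $L_{[n]}=L_V=1$. For a non-singleton child $U'$ of $U\subseteq V$, put $L_{U'}=L_U/t$ with $t$ as in \eqref{eq:nest}. Define
\[
\la_{ov}=1,\qquad \la_e=L_{U(e)}/g_{U(e)}(e)\quad\text{for $e$ in $V$}.
\]
Part (a) is immediate.

We next show that for every cluster $U\subseteq V$,
\begin{equation}\label{eq:glue}
|L_U/\la_e-g_U(e)|\lesssim\delta\qquad\text{for all $e$ in $U$}.
\end{equation}
The difference is zero if $U(e)=U$. If $e$ is in the child $U'$, then $L_U/\la_e=tL_{U'}/\la_e$ with $t\le1$. So the difference for $U$ exceeds that for $U'$ by at most the error in \eqref{eq:nest}. These errors add over at most $n$ levels, which proves \eqref{eq:glue}.

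Let $e\ne e'$ be adjacent edges in $V$, and put
\[
a^+=\min\{1,\la_{e'}/\la_e\},\qquad a^-=\min\{1,\la_e/\la_{e'}\}.
\]
In the triangle that they span, choose a walk of at most two slides from $e'$ to $e$ such that either it or its reversal consists of strong slides. Let $\pi^+$ be the product of $\pi$ along the walk and $\pi^-$ the product along its reversal. Then $\max\{\pi^+,\pi^-\}\ge\eta^4/16$.

Let $U$ be the smallest cluster containing the triangle. By \eqref{eq:rev} and \eqref{eq:glue},
\[
|\pi^+L_U/\la_{e'}-\pi^-L_U/\la_e|\lesssim\delta .
\]
One of $e,e'$ joins the two children of $U$, so $\min\{\la_e,\la_{e'}\}\le KL_U$. Hence $|a^-\pi^+-a^+\pi^-|\lesssim\delta$. One of the numbers $a^\pm$ equals $1$. Let $\tau$ be the corresponding $\pi^\pm$. Then
\begin{equation}\label{eq:cal}
|\pi^+-\tau a^+|\lesssim\delta,\qquad|\pi^--\tau a^-|\lesssim\delta,\qquad\tau\ge\eta^4/32 .
\end{equation}

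Now let $m$ be as in (b). For each $i$ such that $e_i,e_i'$ are in $V$, take the walk from $e_i'$ to $e_i$ just constructed. If both edges contain $o$, take no slides, and note that $a_i^\pm=1$. Together with $m$ these slides make no net change in $V$. Lemma~\ref{lem:moves} and \eqref{eq:cal} give
\[
\sum_{\om\in\cD_m}\bigl|p(\om)a_1^+a_2^+-p(m\om)a_1^-a_2^-\bigr|\lesssim\delta .
\]
Since $\mu(m\om)a_1^-a_2^-=\mu(\om)a_1^+a_2^+$, this is (b). \qed

\section{From local balance to equilibrium}\label{sec:global}

\subsection{Main ideas of the proof}
We must show that $f=p/\mu$ is nearly constant. Let $M,M'$ be independent samples of $\mu$. It will be enough to show that switching a cycle of $M\triangle M'$ in $M$ hardly decreases $f$.

Lemma~\ref{lem:segment} attaches a number to each path in a cluster. The number describes how $f$ changes when the path is switched, whatever the rest of the matching is. Lemma~\ref{lem:load} shows that all the instances of this relation that we need hold simultaneously. Lemma~\ref{lem:induct} then works up the hierarchy to show that the change is always small.

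For a non-singleton cluster $U$ and a vertex $v$, let $U\vee v$ be the smallest cluster containing both, and put
\[
\kappa_U(v)=L_{U\vee v}.
\]
This is roughly the weight of an edge from $v$ into $U$, capped at $L_U$. In particular $\kappa_U(v)\le L_U$, with equality if $v\in U$. Also $\kappa_{U'}\ge\kappa_U$ for $U'\subseteq U$. Proposition~\ref{prop:weights}(a) gives
\begin{align}
\la_{uv}&\ge\min\{\kappa_U(u),\kappa_U(v)\}\ge\kappa_U(u)\kappa_U(v)/L_U&&\text{for all }u\ne v,\label{eq:low}\\
\la_{uv}&\le K\kappa_U(v)&&\text{if $u\in U$ and $U(uv)\supseteq U$}.\label{eq:up}
\end{align}
The condition $U(uv)\supseteq U$ says that $uv$ leaves $U$ or joins its two children.

\subsection{Switches and segments}

\begin{lemma}\label{lem:switch}
Let $U\subseteq V$ be a cluster and let $z,s,t,y$ be distinct vertices with $s,t\in U$. Summing over the perfect matchings $A$ of the other vertices,
\[
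\sum_A\frac{\kappa_U(z)\kappa_U(y)\la(A)}{Z}\,\bigl|f(A+zs+ty)-f(A+zy+st)\bigr|\lesssim\delta .
\]
\end{lemma}
\begin{proof}
By symmetry assume $U\vee y\subseteq U\vee z$, which forces $y\ne o$. By \eqref{eq:low}, the edges $zs$ and $zy$ have weight at least $\kappa_U(z)$, and the edges $ty$ and $st$ have weight at least $\kappa_U(y)$. Apply Proposition~\ref{prop:weights}(b) with the edges paired in this way.
\end{proof}

Let $U\subseteq V$ be a cluster, and let $P\subseteq U$ be a segment of $\om=(X,Y)$ with $|P|\ge2$. Let $ab,cd$ be its outer edges, with $a,d\notin P$. The vertices $a,d$ are allowed to lie in $U$. Define the {\it capped weight\/}
\[
W_U(\om,P)=\mu(\om)\,\frac{\kappa_U(a)\kappa_U(d)}{\la_{ab}\la_{cd}} .
\]

\begin{lemma}\label{lem:segment}
One can assign to each cluster $U\subseteq V$ and each undirected path $P\subseteq U$ with $|P|\ge2$ a set $\Sigma_U(P)=\{\sigma,1-\sigma\}\subset[0,1]$ such that the errors
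\[
\cE_U(\om,P)=\min_{\sigma\in\Sigma_U(P)}\bigl|\sigma f(X^P)-(1-\sigma)f(X)\bigr|
\]
satisfy $\sum W_U(\om,P)\,\cE_U(\om,P)\lesssim\delta^{1/2}$. The sum is over all $U$, all pairs $\om=(X,Y)$, and all segments $P\subseteq U$ of $\om$ with $|P|\ge2$.
\end{lemma}
\begin{proof}
It suffices to treat one cluster $U$. Let $P=(b,\dots,c)$ be a path in $U$. Split its edges alternately into sets $B_1,B_2$, with $B_1$ covering $c$. We define {\it contexts\/} $\alpha$, each with two perfect matchings $X_1(\alpha),X_2(\alpha)$ and a weight $\nu(\alpha)$.

If $|P|$ is odd, a context consists of a vertex $a\notin P$ and a perfect matching $A$ of the vertices outside $P\cup\{a\}$. Put
\[
X_1=B_1+ab+A,\qquad X_2=B_2+ac+A,\qquad\nu=\kappa_U(a)\la(A)/Z,
\]
and $\Lambda_P=\la(B_1)\la(B_2)$.

If $|P|$ is even, a context is a perfect matching $A$ of the vertices outside $P$. Put
\[
X_1=B_1+A,\qquad X_2=B_2+bc+A,\qquad\nu=\la(A)/Z,
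\]
and $\Lambda_P=\la(B_1)\la(B_2)\la_{bc}$.

Write $f_i(\alpha)=f(X_i(\alpha))$ and $\theta(P,\alpha,\alpha')=\Lambda_P\nu(\alpha)\nu(\alpha')$. By \eqref{eq:low}, $\theta$ is at most the $\mu$-weight of the pair $(X_1(\alpha),X_2(\alpha'))$, with equality if $|P|$ is even. That pair, together with $b$, $c$ and the parity of $|P|$, determines $(P,\alpha,\alpha')$. So the total mass of $\theta$ is at most $2n^2$. We claim that
\begin{equation}\label{eq:rank}
\sum_{P,\alpha,\alpha'}\theta(P,\alpha,\alpha')\,\bigl|f_1(\alpha)f_2(\alpha')-f_2(\alpha)f_1(\alpha')\bigr|\lesssim\delta .
\end{equation}
For even $|P|$, the pairs $(X_1(\alpha),X_2(\alpha'))$ and $(X_2(\alpha),X_1(\alpha'))$ differ by the crossover at $b$, and we use Lemma~\ref{lem:moves} with $j=0$. For odd $|P|$, let $a,d$ be the vertices specified by $\alpha,\alpha'$. For fixed $a,b,c,d$, the two pairs are related by the move $\om\mapsto\om^P$, which replaces $ab$ by $ac$ and $cd$ by $bd$. We have $\kappa_U(a)\le\min\{\la_{ab},\la_{ac}\}$, and likewise for $d$. So Proposition~\ref{prop:weights}(b) applies, and \eqref{eq:rank} follows.

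Fix $P$ and let $\alpha,\alpha'$ be independent with law proportional to $\nu$. Put
\[
s_i=\E f_i(\alpha),\qquad\sigma=\frac{s_1}{s_1+s_2},\qquad
\Gamma_P=\E\bigl|f_1(\alpha)f_2(\alpha')-f_2(\alpha)f_1(\alpha')\bigr|,
\]
with $\sigma=1/2$ if $s_1+s_2=0$. Let $\Sigma_U(P)=\{\sigma,1-\sigma\}$. This set does not change when $P$ is reversed. Averaging over $\alpha'$ inside the absolute value gives the first of the two bounds in
\[
\E\bigl|\sigma f_2(\alpha)-(1-\sigma)f_1(\alpha)\bigr|\le\min\Bigl\{\frac{\Gamma_P}{s_1+s_2},\ s_1+s_2\Bigr\}\le\sqrt{\Gamma_P},
\]
and the second is the triangle inequality. By Cauchy--Schwarz and \eqref{eq:rank},
\begin{equation}\label{eq:ctx}
\sum_{P,\alpha,\alpha'}\theta(P,\alpha,\alpha')\,\bigl|\sigma f_2(\alpha)-(1-\sigma)f_1(\alpha)\bigr|\lesssim\delta^{1/2}.
\end{equation}

It remains to compare the sum in the lemma with \eqref{eq:ctx}. There are three cases.

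{\it $|P|$ is odd.} Orient $P$ so that $ab\in X$. Then $\om=(X_1(\alpha),X_2(\alpha'))$ for unique contexts, $X^P=X_2(\alpha)$, and $W_U=\theta$.

{\it $|P|$ is even and $ab,cd\in Y$.} Then $X=X_1(\alpha)$ and $X^P=X_2(\alpha)$. The matching $Y-ab-cd+bc+ad$ equals some $X_2(\alpha')$. By \eqref{eq:low}, $\kappa_U(a)\kappa_U(d)\le L_U\la_{ad}\le\la_{bc}\la_{ad}$, so $W_U\le\theta$. Each triple $(P,\alpha,\alpha')$ arises at most $n^2$ times.

{\it $|P|$ is even and $ab,cd\in X$.} Put $X^\circ=X-ab-cd+bc+ad$. Then $X^\circ=X_2(\alpha)$, $X^P=X_1(\alpha)$ and $Y=X_1(\alpha')$. As before $W_U\le\theta$, with multiplicity at most $n^2$. Now
\[
\cE_U(\om,P)\le\bigl|\sigma f_2(\alpha)-(1-\sigma)f_1(\alpha)\bigr|+|f(X)-f(X^\circ)|.
\]
The first term is handled by \eqref{eq:ctx}. For the second, fix $a,b,c,d$, sum over $Y$, and apply Lemma~\ref{lem:switch}.
\end{proof}

Put $\beta_U(P)=|\log(\sigma/(1-\sigma))|\in[0,\infty]$, which is the same for both $\sigma\in\Sigma_U(P)$. If $P$ is a single vertex, put $\cE_U=\beta_U=0$.

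\subsection{Cutting a cycle along the hierarchy}
Fix $\om=(M,M')$ and a cycle $\cC$ of $M\triangle M'$. Let $\tilde\om=(\tilde M,\tilde M')$ be the result of the crossover along $\cC$. If a cluster $U$ does not contain $\cC$, the maximal subpaths of $\cC$ in $U$ are segments of $\om$. We call them {\it $U$-strands}.

Let $U$ be a non-singleton cluster. A {\it chain in $U$\/} is a segment of one of the following two kinds, with a fixed orientation.
\begin{itemize}
\item A $U$-strand.
\item If $U$ is the smallest cluster containing $\cC$, the path that remains when one fixed strand $P_0$ of a child $U_0$ of $U$ is removed from $\cC$.
\end{itemize}
A chain is a concatenation $P_1\cdots P_k$, where $P_j$ is a strand of a child $U_j$ of $U$. Every outer edge of every $P_j$ leaves $U$ or joins its children. If $U=[n]$ then $k=1$, because $\cC$ visits $o$ only once.

Put $\om_0=\om$ and $\om_j=(X_j,Y_j)=\om^{P_1\cdots P_j}$. Then $X_1=X_0^{P_1}$. For a chain of the second kind, the definitions give
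\begin{equation}\label{eq:close}
X_k=\tilde M^{P_0},
\end{equation}
where the right side is formed in the pair $\tilde\om$.

We now describe step $j$, for $2\le j\le k$. Name the vertices along $\cC$ as follows:
\[
a,\ \underbrace{b,\dots,c}_{P_1\cdots P_{j-1}},\ \underbrace{d,\dots,c'}_{P_j},\ d'.
\]
All of $b,c,d,c'$ lie in $U$, and $a\notin P_j$. In $\om_{j-1}$ the edges $ab,cd$ have been replaced by two repair edges, each joining one of $a,b$ to one of $c,d$. The one that contains $d$ is in the same coordinate of the pair as $cd$ was. So $P_j$ is a segment of $\om_{j-1}$.

Let $zy$ be the repair edge of $X_j$, with $z\in\{a,b\}$ and $y\in\{c',d'\}$. The matchings $X_{j-1}^{P_j}$ and $X_j$ both contain the edges of $M$ disjoint from $P_1\cdots P_j$, the edges of $M'$ in $P_1\cdots P_{j-1}$, and the edges of $M'$ in $P_j$. Call this common part $A$. If $cd\in M$, then $A$ misses only two vertices, so $X_{j-1}^{P_j}=X_j$. If $cd\in M'$, then
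\begin{equation}\label{eq:step}
X_{j-1}^{P_j}=A+zc+dy,\qquad X_j=A+zy+cd .
\end{equation}

Let $\Delta(\om)$ be the sum, over all cycles $\cC$ of $M\triangle M'$, of the following terms:
\begin{enumerate}
\item[(i)] $\cE_U(\om,P)$, for every cluster $U$ and every $U$-strand $P$;
\item[(ii)] $\cE_{U_j}(\om_{j-1},P_j)$ and $|f(X_{j-1}^{P_j})-f(X_j)|$, for every chain and every $2\le j\le k$;
\item[(iii)] $\cE_{U_0}(\tilde\om,P_0)$.
\end{enumerate}

\begin{lemma}\label{lem:load}
$\sum_\om\mu(\om)\Delta(\om)\lesssim\delta^{1/2}$.
\end{lemma}
\begin{proof}
Each $\om$ contributes polynomially many terms. Each term concerns a pair that is within three elementary operations of $\om$, so each such pair arises from polynomially many $\om$. It is therefore enough to bound $\mu(\om)$ by $K^3$ times the weight that the term carries in Lemma~\ref{lem:segment} or Lemma~\ref{lem:switch}.

For (i), both outer edges leave $U$, so \eqref{eq:up} gives $\mu(\om)\le K^2W_U(\om,P)$. The same argument covers (iii), since $\mu(\tilde\om)=\mu(\om)$.

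Consider the first term in (ii), with $|P_j|\ge2$. By \eqref{eq:up},
\[
\la_{ab}\la_{cd}\la_{c'd'}\le K^3\,\kappa_U(a)\,L_U\,\kappa_{U_j}(d').
\]
In $W_{U_j}(\om_{j-1},P_j)$ these three edges are replaced by three factors. The edge $c'd'$ gives $\kappa_{U_j}(d')$. The repair edge at $a$ gives $\la_{ac}$ or $\kappa_{U_j}(a)$, and both are at least $\kappa_U(a)$. The repair edge at $b$ gives $\la_{bc}$ or $\kappa_{U_j}(b)$, and both are at least $L_U$. All other edges are unchanged. Hence $\mu(\om)\le K^3W_{U_j}(\om_{j-1},P_j)$.

The second term in (ii) vanishes unless \eqref{eq:step} holds. Let $z^*y^*$ be the repair edge of $Y_j$, so that $\{z,z^*\}=\{a,b\}$ and $\{y,y^*\}=\{c',d'\}$. By \eqref{eq:up} and \eqref{eq:low},
\begin{align*}
\la_{ab}\la_{cd}\la_{c'd'}&\le K^3\kappa_U(a)L_U\kappa_U(d')\\
&=K^3\,\frac{\kappa_U(z)\kappa_U(y)\kappa_U(z^*)\kappa_U(y^*)}{L_U}
\le K^3\kappa_U(z)\kappa_U(y)\la_{z^*y^*}.
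\end{align*}
The remaining edges of $\om$ are those of $A$ and of $Y_j-z^*y^*$. Therefore
\[
\mu(\om)\le K^3\,\frac{\kappa_U(z)\kappa_U(y)\la(A)}{Z}\,\mu(Y_j).
\]
Sum over $Y_j$ and apply Lemma~\ref{lem:switch} with $s=c$ and $t=d$. Here $U\subseteq V$ because $k\ge2$.
\end{proof}

\begin{lemma}\label{lem:induct}
There is an absolute constant $C_1$ with the following property. Suppose that $0<\e\le1/(4C_1n^2)$, $f(M)>0$ and $\Delta(\om)\le\e f(M)$. Then for every cycle $\cC$,
\[
|\log f(\tilde M)-\log f(M)|\le C_1n^2\e .
\]
\end{lemma}
\begin{proof}
Divide $f$ by $f(M)$, so that $f(M)=1$ and every term of $\Delta(\om)$ is at most $\e$.

We use an elementary fact. Suppose that $u\in[\frac12,2]$, $v\ge0$, $\sigma\in[0,1]$ and $|\sigma v-(1-\sigma)u|\le\e$, with $\e$ small. If one of the numbers $|\log(v/u)|$ and $|\log(\sigma/(1-\sigma))|$ is at most $\frac12$, then they differ by at most $C\e$, for an absolute constant $C$. We also take $C$ so large that $|v-u|\le\e$ implies $|\log(v/u)|\le C\e$, and we put $C_1=3C$.

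For a $U$-strand $P$, let $N_U(P)$ count the pairs $(U',P')$ in which $U'\subseteq U$ is a cluster and $P'\subseteq P$ is a $U'$-strand. Each vertex lies in at most $n$ clusters, so $\cC$ has at most $n^2$ such pairs in all. We prove by induction up the hierarchy that
\begin{equation}\label{eq:beta}
\beta_U(P)\le3C\e\,N_U(P)-2C\e .
\end{equation}
This is clear when $P$ is a single vertex.

Let $P_1\cdots P_k$ be a chain in $U$, and assume \eqref{eq:beta} for the strands of the children of $U$. Passing from $X_{j-1}$ to $X_{j-1}^{P_j}$ changes $\log f$ by at most $\beta_{U_j}(P_j)+C\e$. Passing on to $X_j$ changes it by at most $C\e$ more. By induction on $j$,
\begin{equation}\label{eq:chain}
|\log f(X_j)|\le3C\e\sum_{i\le j}N_{U_i}(P_i).
\end{equation}
The right side is at most $\frac14$, which justifies each use of the elementary fact.

If the chain is a $U$-strand $P$ with $|P|\ge2$, then $X_k=M^P$ and the sum in \eqref{eq:chain} for $j=k$ equals $N_U(P)-1$. The term (i) gives $\beta_U(P)\le|\log f(M^P)|+C\e$, which is \eqref{eq:beta}.

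Finally take the chain of the second kind. By \eqref{eq:close} and the term (iii),
\[
|\log f(\tilde M)-\log f(X_k)|\le\beta_{U_0}(P_0)+C\e .
\]
Together with \eqref{eq:beta} and \eqref{eq:chain}, this gives $|\log f(\tilde M)|\le3C\e n^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}
The bounds on $\la$ follow from Proposition~\ref{prop:weights}(a). Take $\e=\delta^{1/4}$. If $\Delta(\om)>\e f(M)$ then $f(M)\le\Delta(\om)/\e$. Otherwise Lemma~\ref{lem:induct} applies, or $f(M)=0$. In all cases, for every cycle,
\[
\bigl(f(M)-f(\tilde M)\bigr)_+\le C_1n^2\e f(M)+\Delta(\om)/\e .
\]
Under $\mu\otimes\mu$ the right side has expectation $\lesssim\delta^{1/4}$, by Lemma~\ref{lem:load}.

Now transform $M$ into $M'$ in $n$ stages. At stage $v$, cross over along the cycle whose smallest vertex is $v$, if there is one. Every intermediate pair has law $\mu\otimes\mu$, so the last bound applies at every stage. By Jensen's inequality,
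\[
\|p-\mu\|_\TV=\E\bigl(f(M)-1\bigr)_+\le\E\bigl(f(M)-f(M')\bigr)_+\lesssim\delta^{1/4}.
\]
\qed

\section{Proofs of the main theorems}\label{sec:proofs}

We first restate stability in terms of entropy.

\begin{corollary}\label{cor:ent}
Let $x\in\cP$ satisfy $x_e\ge\eta$ for all $e$. Then for every distribution $p$ on $\Omega$,
\[
\cS(\mu^x)-\cS(p)\lesssim\bigl(R(p^{\otimes r})+\|x(p)-x\|_1\bigr)^{1/5}.
\]
\end{corollary}
\begin{proof}
Let $\delta>0$ be any upper bound on the bracket. If $\delta>\eta/2$ the claim is trivial. Otherwise apply Theorem~\ref{thm:stab} with $\eta/2$, and let $\tau=\|p-\mu_\la\|_\TV\lesssim\delta^{1/4}$. Then $\|x(\mu_\la)-x\|_1\le n\tau+\delta$ and $0\le\log\la_e\lesssim\log(2/\delta)$. The standard continuity bound for entropy gives $\cS(\mu_\la)\le\cS(p)+\tau\log|\Omega|+h(\tau)$, where $h$ is the binary entropy. Substituting into \eqref{eq:gibbs} yields $\cS(\mu^x)-\cS(p)\lesssim\delta^{1/4}\log(2/\delta)\lesssim\delta^{1/5}$.
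\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
All $r$ marginals of $p_s^{\otimes r}Q$ equal $p_{s+1}$. By subadditivity of entropy and Lemma~\ref{lem:defect},
\[
r\bigl(\cS(p_{s+1})-\cS(p_s)\bigr)\ge\cS(p_s^{\otimes r}Q)-\cS(p_s^{\otimes r})\ge n^{-C}R(p_s^{\otimes r})^2 .
\]
So the entropy is nondecreasing, and for some $s<t$ we have $R(p_s^{\otimes r})\lesssim t^{-1/2}$. Since $x(p_s)=x$, equation \eqref{eq:pyth} and Corollary~\ref{cor:ent} give
\[
H(p_t\,|\,\mu^x)\le\cS(\mu^x)-\cS(p_s)\lesssim t^{-1/10}.
\]
\qed

\subsection{Proof of Theorem~\ref{thm:pop}}
We may assume $N\ge1000$, since the relative entropy is at most $k\log|\Omega|$. Shuffle the initial population uniformly. This does not affect the law of randomly chosen members, and it makes the law $\nu_t$ of $(M_1,\dots,M_N)$ exchangeable at all times.

By concavity and exchangeability, $\cS(\nu_{t+1})\ge\cS(\nu_tQ)\ge\cS(\nu_t)$, where $Q$ acts on any $r$ fixed coordinates. The total entropy is at most $N\log|\Omega|$. By Lemma~\ref{lem:defect}, there is a time $s<N^2$ at which $R(\nu_s)\lesssim N^{-1/2}$.

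At time $s$, let $h_j$ be the conditional entropy of $M_{j+1}$ given $M_1,\dots,M_j$. By exchangeability, $h_j$ is nonincreasing in $j$. Put $q=\lceil\sqrt N\rceil>r$. The sum of $h_j-h_{j+r}$ over $N-2q\le j<N-q$ is at most $r\log|\Omega|$. Fix $j$ in this range with $h_j-h_{j+r}\le r\log|\Omega|/q$.

Given $\xi=(M_1,\dots,M_j)$, let $p_\xi$ be the conditional law of $M_{j+1}$, and let $\rho_\xi$ be that of $(M_{j+1},\dots,M_{j+r})$. Then
\[
\E\,H(\rho_\xi\,|\,p_\xi^{\otimes r})=\sum_{i=0}^{r-1}(h_j-h_{j+i})\lesssim N^{-1/2}.
\]
Summing out the other coordinates shows that $\E R(\rho_\xi)\le R(\nu_s)$. Pinsker's inequality and Lemma~\ref{lem:defect} now give $\E R(p_\xi^{\otimes r})\lesssim N^{-1/4}$.

The total edge counts are conserved, so $\xi$ determines the average of the last $N-j$ matchings. By exchangeability this average equals $x(p_\xi)$. Each of its coordinates is the mean of at least $q$ draws without replacement, so it has expectation $x_e$ and variance at most $1/(4q)$. Thus $\E\|x(p_\xi)-x\|_1\lesssim N^{-1/4}$.

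Corollary~\ref{cor:ent} and Jensen's inequality give
\[
\cS(\mu^x)-h_j=\E\bigl[\cS(\mu^x)-\cS(p_\xi)\bigr]\lesssim N^{-1/20}.
\]
For every $t\ge s$ we have $\cS(\nu_t)\ge\cS(\nu_s)\ge jh_j\ge Nh_j-2q\log|\Omega|$. By exchangeability, the law $\nu$ of $k$ members has entropy at least $k\,\cS(\nu_t)/N$. Each member has marginals $x$, so as in \eqref{eq:pyth},
\[
H\bigl(\nu\,|\,(\mu^x)^{\otimes k}\bigr)=k\,\cS(\mu^x)-\cS(\nu)\lesssim kN^{-1/20}.
\]
\qed

\subsection{Proof of Theorem~\ref{thm:alg}}
We use the stability theorem of Straszak and Vishnoi \cite{SV19}. Let a polytope with $0/1$ vertices in $\mathbb R^m$ be described by inequalities whose left sides have coefficients in $\{0,\pm1\}$. The theorem says that if two of its points satisfy $\|x-x'\|_1\le\zeta\le\frac12$, then
\[
\|\mu^x-\mu^{x'}\|_1^2\le\zeta\cdot{\rm poly}\bigl(m,\log(1/\zeta)\bigr).
\]
It applies to $\cP$ by Edmonds' description \cite{Edmonds}. Choose $\zeta=(\e/n)^{C}$ so that this distance is at most $\e/2$.

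In polynomial time, write $x$ as a convex combination of at most $n^2$ perfect matchings of $G$ \cite{GLS}. Fix also a partition of $K_n$ into $n-1$ perfect matchings. Form a population of size $N$ that contains $\lceil\zeta N/(4n^2)\rceil$ copies of each matching of the partition. Fill the remaining places with the matchings of $G$, in the proportions given by the convex combination, up to rounding.

For $N$ at least a polynomial in $n/\zeta$, the average $x'$ of the population satisfies $\|x-x'\|_1\le\zeta$ and $x'_e\ge\zeta/(4n^2)$ for all $e$. By Theorem~\ref{thm:pop} and Pinsker's inequality, for some $N={\rm poly}(n/\e)$ a random member is within $\e/2$ of $\mu^{x'}$ after $N^2$ steps. Each step takes polynomial time. \qed

\section{Concluding remarks and open questions}\label{sec:open}

\begin{enumerate}
\item The results apply to planar Ising models at every temperature. Take a planar triangulation, and replace each vertex of its dual by a triangle. Perfect matchings of the resulting graph correspond to spin configurations modulo a global flip \cite{Fisher}. Write $s_e=\pm1$ for the product of the spins on an edge $e$. The edge dual to $e$ is used with indicator $(1+s_e)/2$. For a face with sides $e_1,e_2,e_3$, the edges of its triangle are used with indicator $(1+s_{e_1}-s_{e_2}-s_{e_3})/4$ and its cyclic shifts. So prescribing the marginals is the same as prescribing the nearest-neighbor correlations. Theorem~\ref{thm:alg} then gives a population dynamics that samples the zero-field Ising model with those correlations, whatever the signs and strengths of its couplings.

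\item We have shown that $22$ parents suffice and that two do not. What is the smallest number for which Theorem~\ref{thm:main} holds? The large value comes only from the closed walks in Lemma~\ref{lem:scale}.

\item We do not know whether the dependence on $1/\e$ can be made logarithmic. Nor do we know whether the foreign matchings in Theorem~\ref{thm:alg} can be dispensed with. Our proof needs every edge of $K_n$ to be present, both for the slides and for the repair edges.

\item The proof of Theorem~\ref{thm:pop} uses only the symmetry of the collisions, the conservation law and Corollary~\ref{cor:ent}. A polynomial stability estimate for another mass action system would give a polynomial finite population algorithm in the same way. A natural target is the nonlinear block dynamics of \cite{CS} for ferromagnets. Does it converge in polynomial time, on every graph and at every temperature, from initial distributions that are invariant under a global spin flip?
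\end{enumerate}

\end{document}
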